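\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dn}{\partial_{\mathbf{n}}}
\newcommand{\bphi}{\bm{\varphi}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{On the Cahn-Hilliard equation with dynamic boundary condition\\
and singular potential in three dimensions:\\
separation below the energy threshold and the set of contact times}
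\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the Cahn-Hilliard equation with a singular potential and kinetic rate dependent dynamic boundary conditions. For this problem, Lv and Wu proved instantaneous separation from the pure phases in two dimensions. We prove it in three dimensions, when the derivative of the potential grows like the distance to $\pm1$ raised to the power $-p$, with $p\geq 2/7$. (Without surface diffusion of the chemical potential, we require $p\ge1/3$ on the boundary.) The best range known to us in three dimensions, under any boundary condition, is $p>3/7$, and the $H^1$ bound on the chemical potential cannot by itself give any $p<1/3$. The main step is a Morrey estimate for the chemical potential that improves on the scaling of this bound and holds for every admissible potential. In two dimensions we reach the endpoint of the known growth condition. Finally, with no growth condition, the times at which a solution touches a pure phase form a set of Hausdorff dimension zero in two dimensions, and at most $1/4$ in three dimensions ($1/3$ without surface diffusion). For the logarithmic potential in three dimensions, the corresponding Hausdorff measure vanishes. Whether the set is then empty remains open.
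\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded domain with smooth boundary $\Gamma$ and outer unit normal $\mathbf n$. We study the Cahn-Hilliard equation
\begin{equation}\label{bulk}
\partial_t\varphi=\Delta\mu,\qquad \mu=-\Delta\varphi+\beta(\varphi)+\pi(\varphi)\qquad\text{in }\Omega\times(0,\infty),
\end{equation}
with the dynamic boundary conditions
\begin{equation}\label{surf}
\left\{\begin{array}{l}
\partial_t\psi=\sigma\Delta_\Gamma\theta-\dn\mu,\\
\theta=\dn\varphi-\Delta_\Gamma\psi+\beta_\Gamma(\psi)+\pi_\Gamma(\psi),\\
\varphi|_\Gamma=\psi,\qquad L\dn\mu=\theta-\mu|_\Gamma,
\end{array}\right.\qquad\text{on }\Gamma\times(0,\infty),
\end{equation}
and the initial condition
\begin{equation}\label{ini}
(\varphi,\psi)|_{t=0}=(\varphi_0,\psi_0).
\end{equation}
The unknowns $\varphi$, $\psi$ describe the composition of a binary mixture in the bulk and on the wall, and $\mu$, $\theta$ are the chemical potentials. The constant $1/L$ is a kinetic rate for the exchange of mass with the wall \cite{KLLM}. As in \cite{LW}, we assume throughout that
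\begin{equation}\label{choice}
L>0,\ \sigma>0,\qquad\text{or}\qquad L=0,\ \sigma\geq0.
\end{equation}
The system conserves the total mass and dissipates the free energy
\[
E(\varphi,\psi)=\int_\Omega\Big(\frac12|\nabla\varphi|^2+\widehat\beta(\varphi)+\widehat\pi(\varphi)\Big)\dd x+\int_\Gamma\Big(\frac12|\nabla_\Gamma\psi|^2+\widehat\beta_\Gamma(\psi)+\widehat\pi_\Gamma(\psi)\Big)\dd S,
\]
where hats denote primitives. The functions $\pi$, $\pi_\Gamma$ are Lipschitz, while $\beta$, $\beta_\Gamma$ are increasing and blow up at the pure phases $\pm1$. The physical example is the logarithmic potential, for which $\beta(r)=\frac\Theta2\ln\frac{1+r}{1-r}$. A solution has the \emph{instantaneous strict separation property} if, for every $\eta>0$, it stays at a positive distance from $\pm1$ on $\overline\Omega\times[\eta,\infty)$. The singularity of the potential then plays no role for positive times.

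We recall what is known, starting with homogeneous Neumann conditions. Separation for large times is due to Abels and Wilke \cite{AW}. In two dimensions, instantaneous separation for the logarithmic potential was proved by Miranville and Zelik \cite{MZ}. Their hypotheses were relaxed in \cite{GGG}, and then by Gal and Poiatti \cite{GP}, who need only
\begin{equation}\label{GPcond}
|\beta(\pm(1-\delta))|\geq c|\ln\delta|^\kappa\quad\text{for small }\delta>0,\text{ with some }\kappa>1/2.
\end{equation}
In three dimensions the known results require a power singularity $|\beta(\pm(1-\delta))|\sim\delta^{-p}$. The largest range that we know of is $p>3/7$, due to Londen and Petzeltov\'a \cite{LP}. The logarithmic case is a long-standing open problem, although it has been solved for the nonlocal equation \cite{Po} and for a relaxation of \eqref{bulk} (see \cite{CGGGR} and the references there).

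For dynamic boundary conditions, Fukao and Wu \cite{FW} treated $L=0$. The work closest to ours is that of Lv and Wu \cite{LW}. For all the parameters \eqref{choice}, they proved instantaneous separation in two dimensions under \eqref{GPcond}, and separation for large times in three dimensions. Related bulk-surface models are treated in \cite{KS,LW2,St}. In three dimensions, Knopf and Stange \cite{KS} obtained separation at almost every time, and uniform separation of the surface variable for potentials of logarithmic type. We know of no instantaneous separation result in the bulk for \eqref{bulk}--\eqref{ini} with $d=3$.

Our results are the following.
\begin{itemize}
\item[(1)] A Morrey estimate in three dimensions. The bound $\mu\in L^\infty(\eta,\infty;H^1(\Omega))$ allows $\mu$ to have size $r^{-1/2}$ at length scale $r$. For every admissible potential, we improve this to $r^{-\alpha}$ with $\alpha<4/9$ (Theorem \ref{morrey}).
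\item[(2)] Instantaneous separation. It holds in three dimensions for $p\geq2/7$, with an additional condition on $\beta_\Gamma$ if $\sigma=0$. In two dimensions it holds for $\kappa=1/2$. In both cases the growth is needed only along a sequence $\delta\to0$ (Theorem \ref{separation}).
\item[(3)] The set of contact times. We bound its Hausdorff dimension for every admissible potential, including the logarithmic one (Theorem \ref{times}).
\end{itemize}
We do not prove instantaneous separation for the logarithmic potential in three dimensions, and we do not remove the growth condition in two dimensions. In these cases (3) is the best that we obtain.

For $p<1/3$, the equation for $\mu$ together with $\mu(t)\in H^1(\Omega)$ does not exclude contact (Remark \ref{barrier}), so the evolution has to be used again. The $H^1$ bound comes from testing the time derivative of the equation for $\mu$ with $\partial_t\varphi$. If a weight $|x-x_0|^{-s}$ is inserted in this argument, a commutator containing $\partial_t\mu$ appears, for which we have no estimate. We use instead the convexity of $\widehat\beta$ between pairs of distinct times, and average over these pairs. After a Fourier transform in the logarithm of backward time, the commutator is controlled by Hardy's inequality. For small $s$, the gain in space is of order $s$ and the loss in time is of order $s^2$.

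Several ingredients have antecedents. Averaging monotonicity inequalities to produce Fourier multipliers is the idea of Zames and Falb \cite{ZF} in control theory. Fractional time regularity for the derivative of a convex gradient flow, which underlies (3), goes back to Savar\'e \cite{Sa}. Counting singular times by means of a dissipation measure is modelled on the Navier-Stokes theory \cite{Sch}. Our analysis of contact points adapts the growth estimate for the obstacle problem \cite{Ca}. Spatial contact sets for a different gradient flow with singular entropy are studied in \cite{LX}.

Section 2 contains the assumptions and the statements. The Morrey estimate is proved in Section 3, the separation property in Section 4, and the bound on contact times in Section 5. Standard tools are collected in the Appendix.

\section{Main results}

\subsection{Preliminaries and basic settings}

Bold letters denote pairs $\bm u=(u,u_\Gamma)$; in particular $\bphi=(\varphi,\psi)$ and $\bmu=(\mu,\theta)$. We put
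\[
\mathcal L^q=L^q(\Omega)\times L^q(\Gamma),\qquad \mathcal H^k=H^k(\Omega)\times H^k(\Gamma),\qquad \mathcal V^k=\{\bm u\in\mathcal H^k: u|_\Gamma=u_\Gamma\}.
\]
The space $\mathcal H^1_{L,\sigma}$ is $\mathcal H^1$ if $L>0$, is $\mathcal V^1$ if $L=0<\sigma$, and is $\{(u,u|_\Gamma):u\in H^1(\Omega)\}$ with the norm of $H^1(\Omega)$ if $L=\sigma=0$. On this space we define
\[
a(\bm u,\bm v)=\int_\Omega\nabla u\cdot\nabla v\dd x+\sigma\int_\Gamma\nabla_\Gamma u_\Gamma\cdot\nabla_\Gamma v_\Gamma\dd S+\frac1L\int_\Gamma(u-u_\Gamma)(v-v_\Gamma)\dd S,
\]
omitting the last term if $L=0$, and we set $|\bm u|_a^2=a(\bm u,\bm u)$. For $\bm u\in\mathcal V^1$, let $[\bm u]^2=\|\nabla u\|_{L^2(\Omega)}^2+\|\nabla_\Gamma u_\Gamma\|_{L^2(\Gamma)}^2$; then $|\bm u|_a\le C[\bm u]$. The generalized mean and the associated projection are
\[
\overline m(\bm u)=\frac{1}{|\Omega|+|\Gamma|}\Big(\int_\Omega u\dd x+\int_\Gamma u_\Gamma\dd S\Big),\qquad \mathbf P\bm u=\bm u-\overline m(\bm u)(1,1).
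\]
We write $Q_r(x_0,t_0)=B_r(x_0)\times(t_0-r^4,t_0)$, and $\mathscr H^\vartheta$ for the Hausdorff measure of dimension $\vartheta$ on $\R$.

\subsection{The initial boundary value problem}

The standing assumptions are those of \cite{LW}.
\begin{description}
\item[(A1)] $\beta,\beta_\Gamma\in C^1(-1,1)$ vanish at $0$, tend to $\pm\infty$ at $\pm1$, and have derivatives bounded below by a positive constant. Their primitives $\widehat\beta,\widehat\beta_\Gamma$ vanish at $0$ and are continuous on $[-1,1]$.
\item[(A2)] $|\beta|\leq\varrho|\beta_\Gamma|+c_0$ on $(-1,1)$, for some $\varrho,c_0>0$.
\item[(A3)] $\pi$ and $\pi_\Gamma$ are Lipschitz continuous on $\R$.
\item[(A4)] $\bphi_0\in\mathcal V^1$ takes values in $[-1,1]$, and $\overline m_0:=\overline m(\bphi_0)\in(-1,1)$.
\end{description}
We call a constant \emph{uniform} if it depends on the solution only through $E(\bphi_0)$ and $\overline m_0$. It may depend on $\eta$, $\Omega$, $L$, $\sigma$ and the potentials. The following facts are proved in \cite[Proposition 2.1, Theorems 2.1 and 2.2, Section 3]{LW}.

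\begin{proposition}\label{known}
Under {\rm(A1)--(A4)}, problem \eqref{bulk}--\eqref{ini} has a unique global weak solution. For almost every $t>0$, we have $|\varphi|<1$ and $|\psi|<1$ almost everywhere, the equations for $\mu$ and $\theta$ hold almost everywhere, and
\begin{equation}\label{weak}
(\partial_t\bphi,\bm v)_{\mathcal L^2}=-a(\bmu,\bm v)\qquad\forall\,\bm v\in\mathcal H^1_{L,\sigma}.
\end{equation}
For each $\eta>0$ there is a uniform constant $M$ such that, for almost every $t\geq\eta$,
\begin{gather}
\|\bphi(t)\|_{\mathcal V^2}+\|\bmu(t)\|_{\mathcal H^1_{L,\sigma}}+\|\beta(\varphi(t))\|_{L^4(\Omega)}+\|\beta_\Gamma(\psi(t))\|_{L^2(\Gamma)}\leq M,\label{bound1}\\
\int_t^{t+1}\|\partial_t\bphi\|_{\mathcal V^1}^2\dd t'\leq M.\label{bound2}
\end{gather}
Moreover,
\begin{equation}\label{energy}
E(\bphi(t_2))-E(\bphi(t_1))=-\int_{t_1}^{t_2}|\bmu|_a^2\dd t\qquad(0\le t_1\le t_2),
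\end{equation}
and there are $T,\delta>0$ such that $|\varphi|\leq1-\delta$ on $\overline\Omega\times[T,\infty)$.
\end{proposition}

By \eqref{bound1}, \eqref{bound2} and Agmon's inequality, there is a uniform $C$ such that
\begin{equation}\label{holder}
|\varphi(x,t)-\varphi(x',t')|\leq C\big(|x-x'|^{1/2}+|t-t'|^{1/4}\big),\qquad x,x'\in\overline\Omega,\quad t,t'\geq\eta.
\end{equation}

\subsection{Statement of main results}

From now on, (A1)--(A4) are in force and $(\bphi,\bmu)$ is the solution in Proposition \ref{known}. We fix
\begin{equation}\label{constants}
s=\frac1{\sqrt{17}},\qquad g=\frac1{61},\qquad \alpha=\frac{1-s+8g}{2}.
\end{equation}
Then $0<\alpha<4/9$. Indeed, the upper bound says that $s>133/549$, and $549^2=301401>300713=17\cdot133^2$.

\begin{theorem}\label{morrey}
Let $d=3$, $\eta\in(0,1]$ and $0<R\leq(\eta/4)^{1/4}$. There is a uniform constant $C$, depending also on $R$, such that
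\begin{equation}\label{morreyest}
\frac1{|Q_r|}\int_{Q_r(x_0,t_0)}|\mu|^2\dd x\dd t\leq Cr^{-2\alpha}
\end{equation}
whenever $B_{3R}(x_0)\subset\Omega$, $t_0\geq\eta$ and $0<r\leq R$.
\end{theorem}

For the separation property we use one of two growth conditions. Each is required for both choices of the sign.
\begin{description}
\item[(G2)] $\displaystyle\limsup_{\delta\to0^+}\,|\ln\delta|^{-1/2}|\beta(\pm(1-\delta))|>0$.
\item[(G3)] $\displaystyle\limsup_{\delta\to0^+}\,\delta^{2/7}|\beta(\pm(1-\delta))|>0$. If $\sigma=0$, then also $\displaystyle\limsup_{\delta\to0^+}\,\delta^{1/3}|\beta_\Gamma(\pm(1-\delta))|>0$.
\end{description}

\begin{theorem}\label{separation}
Assume either $d=3$ and {\rm(G3)}, or $d=2$ and {\rm(G2)}. For every $\eta>0$ there is a uniform constant $\delta\in(0,1)$ such that
\[
\|\varphi(t)\|_{L^\infty(\Omega)}\leq1-\delta,\qquad\|\psi(t)\|_{L^\infty(\Gamma)}\leq1-\delta,\qquad\forall\,t\geq\eta.
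\]
\end{theorem}

\begin{remark}\label{barrier}
Suppose that $\beta(1-\delta)=\delta^{-p}$ for small $\delta$. Near the origin of $\R^3$, let $\varphi=1-|x|^\gamma$ with $\gamma=2/(1+p)$. Then
\[
-\Delta\varphi+\beta(\varphi)=(\gamma^2+\gamma+1)|x|^{\gamma-2},
\]
which is locally in $H^1$ exactly when $p<1/3$. So for $2/7\le p<1/3$, Theorem \ref{separation} cannot follow from the equation for $\mu$ and an $H^1$ bound at a fixed time. In $\R^2$, the example $\varphi=1-|x|^2$ with $\beta(1-\delta)=|\ln\delta|^\kappa$ shows that $\kappa=1/2$ is the limit of such arguments.
\end{remark}

\begin{remark}
For $d=2$, Theorem \ref{separation} contains \cite[Theorem 2.3]{LW}. The proof of Theorem \ref{morrey}, and the interior part of the proof of Theorem \ref{separation}, use only \eqref{bulk} and the bulk parts of \eqref{bound1}--\eqref{bound2}. They therefore apply to any boundary condition for which these bounds hold.
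\end{remark}

Our last result concerns the set of \emph{contact times}
\[
\mathcal S=\big\{t>0:\max_{\overline\Omega}|\varphi(\cdot,t)|=1\big\}.
\]
By \eqref{holder}, the solution is strictly separated on every compact subset of $(0,\infty)\setminus\mathcal S$.

\begin{theorem}\label{times}
The set $\mathcal S\cap[\eta,\infty)$ is compact for every $\eta>0$. With no growth condition on the potentials, the Hausdorff dimension of $\mathcal S$ is at most
\[
\vartheta_*=\begin{cases}0,&d=2,\\ 1/4,&d=3,\ \sigma>0,\\ 1/3,&d=3,\ \sigma=0.\end{cases}
\]
If $d=3$ and $\liminf_{\delta\to0^+}|\beta(\pm(1-\delta))|/|\ln\delta|>0$ for both signs, as for the logarithmic potential, then $\mathscr H^{\vartheta_*}(\mathcal S)=0$.
\end{theorem}

\section{Regularity of the chemical potential}

In this section $d=3$, and we prove Theorem \ref{morrey}. We set $\lambda=\frac12-g=\frac{59}{122}$.

\subsection{A weighted Dirichlet form}

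Suppose that $\overline{B_{2R}}\subset\Omega$, where the ball is centred at the origin. Choose $\chi\in C_c^\infty(B_{2R})$ with $0\le\chi\le1$ and $\chi=1$ on $B_R$, and put
\[
\rho=\chi^2|x|^{-s},\qquad (u,v)_\rho=\int_\Omega\rho\,u\overline v\dd x,\qquad \fb(u,v)=\int_\Omega\nabla(\rho u)\cdot\nabla\overline v\dd x.
\]
Since $\rho\in L^2(\Omega)$, we have $\|u\|_\rho\le C\|u\|_{L^4(\Omega)}\leq C\|u\|_{H^1(\Omega)}$. Let $X$ be the Hilbert space of complex-valued $u\in H^1(\Omega)$ with $|x|^{-s/2}\nabla u\in L^2(\Omega)$.

Smooth functions vanishing near the origin are dense in $X$. To see this, mollify, using that $|x|^{-s}$ is an $A_2$ weight, and then cut off near the origin, using that $s<1$. By the weighted Hardy inequality, $\fb$ is bounded on $X$. Hence
\begin{equation}\label{parts}
(u,-\Delta v)_\rho=\fb(u,v)\qquad\text{if }u,v\in X\text{ and }\Delta v\in L^4(\Omega).
\end{equation}

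\begin{lemma}\label{sector}
There is a bounded quadratic form $q$ on $X$ such that, for all $u\in X$ and $c\in\mathbb C$,
\begin{gather}
q(u)\geq\frac4{17}\int_{B_R}|x|^{-s-2}|u|^2\dd x,\label{hardy}\\
\big|\re\big(c\,\fb(u,u)\big)-q(u)\re c\big|\leq\frac14|\im c|\,q(u)+C_R|c|\,\|u\|_{H^1(\Omega)}^2.\label{angle}
\end{gather}
\end{lemma}

\begin{proof}
By density, we may assume that $u$ is smooth and vanishes near the origin. Let
\[
I=\int_{\R^3}\nabla(|x|^{-s}\chi u)\cdot\nabla(\chi\overline u)\dd x,\qquad q(u)=\re I.
\]
Every term of $\fb(u,u)-I$ contains $\nabla\chi$, so $|\fb(u,u)-I|\leq C_R\|u\|_{H^1(\Omega)}^2$. With $\phi=|x|^{-s/2}\chi u$, we find
\[
I=\int_{\R^3}\Big(|\nabla\phi|^2-\frac{s^2}4\frac{|\phi|^2}{|x|^2}\Big)\dd x+is\im\int_{\R^3}\frac{\overline\phi\;x\cdot\nabla\phi}{|x|^2}\dd x.
\]
Put $A=\|\nabla\phi+\frac{x}{2|x|^2}\phi\|_{L^2}$ and $B=\|\phi/|x|\|_{L^2}$. Since $\operatorname{div}(x/|x|^2)=|x|^{-2}$, we have $\|\nabla\phi\|_{L^2}^2=A^2+B^2/4$. Therefore
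\[
\re I=A^2+\frac{1-s^2}4B^2,\qquad|\im I|\leq sAB\leq\frac s{\sqrt{1-s^2}}\re I.
\]
Finally, $(1-s^2)/4=4/17$ and $s/\sqrt{1-s^2}=1/4$.
\end{proof}

\subsection{The multiplier}

For $|\re w|\leq1/2$, define
\begin{equation}\label{symbol}
K(w)=\frac{\lambda-w}{2\lambda}+(\lambda^2-w^2)\int_{28}^\infty\frac{\mathrm dr}{r^2-w^2}.
\end{equation}

\begin{lemma}\label{multiplier}
For $\xi\in\R$, let $\zeta=1-g+i\xi$ and $S(\xi)=\zeta\,\overline{K(\frac12+i\xi)}$. There is $c_*>0$ such that
\begin{gather}
\re K(i\xi)\geq\tfrac14|\im K(i\xi)|,\label{m1}\\
\re S(\xi)+\tfrac14|\im S(\xi)|\leq-c_*(1+\xi^2).\label{m2}
\end{gather}
Moreover, $|K(i\xi)|+|K(\frac12+i\xi)|\leq C(1+|\xi|)$. This last bound remains true, with the same $C$, if the integral in \eqref{symbol} is truncated at any finite upper limit.
\end{lemma}

\begin{proof}
Put $D=r^2-\frac14+\xi^2$ and $W_0=\int_{28}^\infty D^{-1}\dd r$. Then
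\[
W_0\le\min\Big\{\ln\frac{57}{55},\ \int_{27}^\infty\frac{\mathrm dr}{r^2+\xi^2}\Big\}\leq\min\Big\{0.0358,\ \frac{1.571}{|\xi|}\Big\}.
\]
On both lines we have $|r^2-w^2|\geq D$, which gives the last two assertions.

For \eqref{m1}, note that
\[
\re K(i\xi)\geq\frac12+|\xi|\arctan\frac{|\xi|}{28},\qquad\frac14|\im K(i\xi)|=\frac{61}{236}|\xi|\leq0.259|\xi|.
\]
We have $\arctan x\geq0.97x$ on $[0,2/7]$. For $|\xi|\leq8$ this gives $\re K(i\xi)\geq\frac12+\frac{0.97}{28}\xi^2\geq0.263|\xi|$. For $|\xi|\geq8$ it gives $\re K(i\xi)\geq0.277|\xi|$.

Now let $w=\frac12+i\xi$, so that $\lambda+w=\zeta$ and $\lambda-w=-(g+i\xi)=2\lambda-\zeta$. The integral in \eqref{symbol} equals $W_1+i\xi W_2$, where
\[
W_1=\int_{28}^\infty\frac{D\dd r}{D^2+\xi^2},\qquad W_2=\int_{28}^\infty\frac{\mathrm dr}{D^2+\xi^2}.
\]
Thus $\overline S=\overline\zeta-|\zeta|^2/(2\lambda)-|\zeta|^2(g+i\xi)(W_1+i\xi W_2)$, that is,
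\[
-\re S=\frac{60}{3599}+\frac{61}{59}\xi^2+|\zeta|^2(gW_1-\xi^2W_2),\qquad|\im S|=|\xi|\big(1+|\zeta|^2(W_1+gW_2)\big).
\]
Since $|\zeta|^2\leq1+\xi^2\leq D$ and $D\geq783$, we have
\[
W_2\leq\frac{W_0}{783},\qquad|\zeta|^2W_2\leq W_0,\qquad W_1+gW_2\leq\min\Big\{0.036,\ \frac{1.6}{|\xi|}\Big\}.
\]
If $|\xi|\leq1$, it follows that
\[
-\re S-\tfrac14|\im S|\geq0.01667-0.259|\xi|+1.024\,\xi^2.
\]
The right side has a positive minimum, because $0.259^2<0.0671<0.0682<4\cdot0.01667\cdot1.024$. If $|\xi|\geq1$, then
\[
-\re S-\tfrac14|\im S|\geq(1.033-0.036-0.259-0.4)\,\xi^2\geq0.3\,\xi^2.
\]
This proves \eqref{m2}.
\end{proof}

\subsection{Proof of Theorem \ref{morrey}}

We use \eqref{bound1}--\eqref{bound2} for $t\geq\eta/2$. All constants $C$ below are uniform, apart from their dependence on $R$.

\medskip\noindent\textbf{Step 1. Choice of the centre.} The kernel $\tau^{2g-1}|x|^{-s}$ is locally integrable. By Fubini's theorem, for almost every $(x_0,t_0)\in\Omega\times(\eta,\infty)$,
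\begin{equation}\label{good}
\int_0^{\eta/2}\!\!\int_\Omega\tau^{2g-1}|x-x_0|^{-s}\big(|\mu|^2+|\nabla\mu|^2+|\partial_t\varphi|^2+|\nabla\partial_t\varphi|^2\big)(x,t_0-\tau)\dd x\dd\tau<\infty.
\end{equation}
The left side of \eqref{morreyest} is continuous in the centre. So it suffices to treat centres that satisfy \eqref{good} and $\overline{B_{2R}(x_0)}\subset\Omega$, and for which \eqref{bound1} and the equation for $\mu$ hold at time $t_0$. Property \eqref{good} will only justify the computations; the value of the integral will not enter the estimate.

Translate so that $x_0=0$. Choose $\tau_0\in(\eta/4,\eta/2)$ such that \eqref{bound1} and the equation for $\mu$ also hold at time $t_0-\tau_0$. For $\tau\geq0$, define
\begin{alignat*}{2}
\Phi(\tau)&=\varphi(t_0-\min\{\tau,\tau_0\}),&\qquad z(\tau)&=\Phi(\tau)-\Phi(0),\\
m(\tau)&=\mu(t_0-\tau)\mathbf 1_{\{\tau<\tau_0\}},& n(\tau)&=\int_0^\tau m(\tau')\dd\tau'.
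\end{alignat*}
Then \eqref{bulk} becomes
\begin{equation}\label{system}
z=-\Delta n,\qquad\beta(\Phi)=m+\Delta z+f+f_0.
\end{equation}
Here $f_0=\Delta\Phi(0)-\pi(\Phi(0))\in L^4(\Omega)$ does not depend on $\tau$, and
\[
f(\tau)=\pi(\Phi(0))-\pi(\Phi(\tau))+\mu(t_0-\tau_0)\mathbf 1_{\{\tau>\tau_0\}}.
\]
By \eqref{bound1} and \eqref{bound2}, $\|f(\tau)\|_\rho\leq C\min\{\tau,1\}^{1/2}$. Each term in the second equation of \eqref{system} is bounded in $L^4(\Omega)$, uniformly in $\tau$.

\medskip\noindent\textbf{Step 2. Inequalities between two times.} We now regard all functions as functions of $y=\ln\tau\in\R$. A dot denotes $\partial_y$ and a prime denotes $\partial_\tau$. Define the operators
\begin{align*}
\cK_0z&=z-\frac{\dot z}{2\lambda},\\
(\cK_\ell z)(y)&=2\cosh(\lambda\ell)\,z(y)-e^{\lambda\ell}z(y-\ell)-e^{-\lambda\ell}z(y+\ell),\qquad\ell>0.
\end{align*}
By \eqref{good} and the Cauchy-Schwarz inequality,
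\[
2\lambda\int_\R e^{-2\lambda y}\|z\|_\rho\dd y\leq\int_\R e^{-2\lambda y}\|\dot z\|_\rho\dd y=\int_0^{\tau_0}\tau^{2g-1}\|z'\|_\rho\dd\tau<\infty.
\]
So the integrals in this step converge absolutely. We claim that, for every $\ell\geq0$,
\begin{equation}\label{positive}
\int_\R e^{-2\lambda y}\big(\beta(\Phi),\cK_\ell z\big)_\rho\dd y\geq0,\qquad\int_\R e^{-2\lambda y}\big(f_0,\cK_\ell z\big)_\rho\dd y=0.
\end{equation}
The equality follows from an integration by parts if $\ell=0$, and from a change of variables if $\ell>0$.

For the inequality with $\ell=0$, the chain rule \cite[Lemme 3.3]{Br} in $L^2(\rho\dd x)$ and the convexity of $\widehat\beta$ give
\[
\int_0^\tau\big(\beta(\Phi),z'\big)_\rho\dd\tau'=\int_\Omega\rho\,\big(\widehat\beta(\Phi(\tau))-\widehat\beta(\Phi(0))\big)\dd x\leq\big(\beta(\Phi(\tau)),z(\tau)\big)_\rho.
\]
We multiply by $\tau^{-2\lambda-1}$, integrate over $(0,\infty)$ and apply Fubini's theorem on the left. The result is the claimed inequality.

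For $\ell>0$, the first integral in \eqref{positive} equals
\[
\int_\R e^{-2\lambda y}\Big(\beta\big(\Phi(y+\tfrac\ell2)\big)-\beta\big(\Phi(y-\tfrac\ell2)\big),\ \Phi(y+\tfrac\ell2)-\Phi(y-\tfrac\ell2)\Big)_\rho\dd y,
\]
which is nonnegative because $\beta$ is increasing.

Inserting \eqref{system} into \eqref{positive} and using \eqref{parts}, we obtain
\begin{equation}\label{basic}
0\leq\int_\R e^{-2\lambda y}\Big(\fb(m,\cK_\ell n)-\fb(\cK_\ell z,z)+(f,\cK_\ell z)_\rho\Big)\dd y,\qquad\ell\geq0.
\end{equation}

\medskip\noindent\textbf{Step 3. Fourier transform.} Put
\[
U=e^{gy}m,\qquad V=e^{-(1-g)y}n,\qquad Z=e^{-\lambda y}z,\qquad Y=e^{-\lambda y}f.
\]
Then $\dot V+(1-g)V=U$ and $\dot Z+\lambda Z=e^{-\lambda y}\dot z$. Since $n$ and $z$ vanish at $\tau=0$, the functions $V$ and $Z$ are the convolutions of these right sides with $e^{-(1-g)y}\mathbf 1_{\{y>0\}}$ and $e^{-\lambda y}\mathbf 1_{\{y>0\}}$, respectively. Hence \eqref{good} implies that $V,Z\in H^1(\R;X)$. In the unweighted norms we have
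\[
\int_\R\|U\|_{H^1}^2\dd y=\int_0^{\tau_0}\tau^{2g-1}\|m\|_{H^1}^2\dd\tau,\qquad
\int_\R\|e^{-\lambda y}\dot z\|_{H^1}^2\dd y=\int_0^{\tau_0}\tau^{2g}\|z'\|_{H^1}^2\dd\tau.
\]
By \eqref{bound1}, \eqref{bound2}, the bound on $f$ and $0<2\lambda<1$, we get the uniform estimate
\begin{equation}\label{unweighted}
\|V\|_{H^1(\R;H^1(\Omega))}^2+\|Z\|_{H^1(\R;H^1(\Omega))}^2+\int_\R\|Y\|_\rho^2\dd y\leq C.
\end{equation}

The operator $\cK_\ell$ multiplies $e^{(\lambda+w)y}$ by $K_\ell(w)$, where
\[
K_0(w)=\frac{\lambda-w}{2\lambda},\qquad K_\ell(w)=2\cosh(\lambda\ell)-2\cosh(w\ell)\quad(\ell>0).
\]
Until the end of this proof, hats denote the unitary Fourier transform in $y$. Note that $\widehat U=\zeta\widehat V$, that $1-g=\lambda+\frac12$, and that $2\lambda=1-2g$. Plancherel's theorem turns \eqref{basic} into
\begin{equation}\label{fourier}
0\leq\re\int_\R\Big(\zeta\,\overline{K_\ell(\tfrac12+i\xi)}\,\fb(\widehat V,\widehat V)-K_\ell(i\xi)\,\fb(\widehat Z,\widehat Z)+\overline{K_\ell(i\xi)}\,(\widehat Y,\widehat Z)_\rho\Big)\dd\xi.
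\end{equation}
For $r\geq28$ and $|\re w|\le1/2$, a direct computation gives
\[
\int_0^\infty\frac{r^2-\lambda^2}{2r}\,e^{-r\ell}K_\ell(w)\dd\ell=\frac{\lambda^2-w^2}{r^2-w^2}.
\]
We integrate \eqref{fourier} against the positive density $\frac{r^2-\lambda^2}{2r}e^{-r\ell}$ over $\ell>0$ and $28<r<\Lambda$, and add the inequality for $\ell=0$. We then let $\Lambda\to\infty$. Dominated convergence applies by the last assertion of Lemma \ref{multiplier}, since $V,Z\in H^1(\R;X)$. Thus \eqref{fourier} holds with $K$ in place of $K_\ell$.

\medskip\noindent\textbf{Step 4. Conclusion.} By \eqref{angle}, \eqref{m1} and \eqref{m2},
\begin{align*}
\re\big(S(\xi)\,\fb(\widehat V,\widehat V)\big)&\leq-c_*(1+\xi^2)\,q(\widehat V)+C(1+\xi^2)\|\widehat V\|_{H^1(\Omega)}^2,\\
-\re\big(K(i\xi)\,\fb(\widehat Z,\widehat Z)\big)&\leq C(1+|\xi|)\|\widehat Z\|_{H^1(\Omega)}^2.
\end{align*}
The remaining term in \eqref{fourier} is at most $C(1+|\xi|)\|\widehat Y\|_\rho\|\widehat Z\|_{H^1(\Omega)}$. By \eqref{unweighted}, we conclude that
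\[
\int_\R q(\widehat U)\dd\xi\leq\int_\R(1+\xi^2)\,q(\widehat V)\dd\xi\leq C.
\]
Now \eqref{hardy} and Plancherel's theorem give
\[
\int_0^{\tau_0}\!\!\int_{B_R}\tau^{2g-1}|x|^{-s-2}|\mu(x,t_0-\tau)|^2\dd x\dd\tau\leq C.
\]
For $r\leq R$, the weight is at least $r^{8g-s-6}$ on $Q_r$. Since $|Q_r|$ is a constant multiple of $r^7$, the mean of $|\mu|^2$ over $Q_r$ is at most $Cr^{s-1-8g}=Cr^{-2\alpha}$. \qed

\section{Separation properties of global weak solutions}

We treat the phase $+1$. The phase $-1$ is handled in the same way, after replacing $\varphi$ by $-\varphi$ and reflecting the potentials.

\subsection{Behavior near a contact point}

In this subsection $Q_r=B_r\times(-r^4,0)\subset\R^k\times\R$, and $b:[0,1)\to[0,\infty)$ is nondecreasing.

\begin{lemma}\label{contact}
Let $u\in C(\overline{Q_R})$ satisfy $0\leq u\leq1$, with $u<1$ almost everywhere. Suppose that $b(u),f,h\in L^1(Q_R)$ and that, in the sense of distributions,
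\[
\partial_tu=\Delta h,\qquad-\Delta u+b(u)\leq f.
\]
Let $\omega:(0,R]\to(0,\infty)$ satisfy
\[
\omega(r/2)\leq2\omega(r),\qquad\frac1{|Q_r|}\int_{Q_r}(|f|+|h|)\dd x\dd t\leq\omega(r),\qquad0<r\leq R.
\]
There is $C_0=C_0(k)$ with the following property: if $r\le R$ and $1-u(0,0)\leq r^2\omega(r)\leq1/C_0$, then
\[
b\big(1-C_0r^2\omega(r)\big)\leq C_0\,\omega(r).
\]
\end{lemma}

\begin{proof}
Let $v=1-u\geq0$, so that $\Delta v+b(u)\leq f$. Fix a radial function $\phi\in C_c^\infty(B_1)$ that is nonnegative, is positive on $\overline{B_{1/2}}$, and has integral one. Put $\phi_r=r^{-k}\phi(\cdot/r)$ and
\[
A(r)=r^{-4}\int_{-r^4}^0\int v\,\phi_r\dd x\dd t.
\]
Let $G$ be the radial solution of $\Delta G=\phi_r-\phi_{r/2}$ that vanishes outside $B_r$. On every ball centred at the origin, $\phi_{r/2}$ has at least as much mass as $\phi_r$. So $G$ is radially nonincreasing, and $0\leq G\leq Cr^{2-k}$. For almost every $t$, we get
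\[
\int v\,(\phi_r-\phi_{r/2})\dd x\leq\int Gf\dd x.
\]
Also, the oscillation of $t\mapsto\int v\phi_{r/2}\dd x$ on $(-r^4,0)$ is at most
\[
\int_{Q_r}|h|\,|\Delta\phi_{r/2}|\dd x\dd t\leq Cr^2\omega(r).
\]
Together these give $A(r)\leq A(r/2)+Cr^2\omega(r)$. We iterate, using $\omega(2^{-j}r)\leq2^j\omega(r)$ and the continuity of $v$, and find
\[
A(r)\leq v(0,0)+Cr^2\omega(r)\leq Cr^2\omega(r).
\]

Let $\nu$ be the probability measure $r^{-4}\phi_{r/2}\dd x\dd t$ on $Q_r$. We have $\phi_{r/2}+r^2|\Delta\phi_{r/2}|\leq C\phi_r$. Testing $\Delta v+b(u)\le f$ with $\phi_{r/2}$, we obtain a constant $C_1=C_1(k)$ such that
\[
\int v\dd\nu\leq C_1r^2\omega(r),\qquad\int b(u)\dd\nu\leq C_1\omega(r).
\]
The first bound shows that $u\geq1-2C_1r^2\omega(r)$ on a set of $\nu$-measure at least $1/2$. The second then gives the conclusion with $C_0=2C_1$.
\end{proof}

\begin{lemma}\label{static}
Let $u\in C(\overline{B_R})$, where $B_R\subset\R^k$, satisfy $0\le u\le1$ and $u<1$ almost everywhere. Suppose that $b(u)\in L^1(B_R)$ and $-\Delta u+b(u)\leq f$. Then $u(0)<1$ in each of the following cases:
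\begin{itemize}
\item[\rm(i)] $k\in\{1,2\}$, $f\in H^{k/2}(B_R)$, and $\limsup_{\delta\to0^+}|\ln\delta|^{-1/2}b(1-\delta)>0$;
\item[\rm(ii)] $k=2$, $f\in L^q(B_R)$ with $2\leq q<\infty$, and $\limsup_{\delta\to0^+}\delta^{1/(q-1)}b(1-\delta)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $u(0)=1$, and let $\varepsilon>0$. We apply Lemma \ref{contact} with $h=0$, after decreasing $R$. In case (i) we may take $\omega(r)=\varepsilon|\ln r|^{1/2}$, by Lemma \ref{logmean}. In case (ii) we may take $\omega(r)=\varepsilon r^{-2/q}$, by H\"older's inequality and the absolute continuity of the integral.

As $r\to0$, the number $\delta=C_0r^2\omega(r)$ runs through all small positive values. For all small $\delta$ we thus obtain, respectively,
\[
b(1-\delta)\leq C_0\varepsilon|\ln\delta|^{1/2},\qquad\delta^{1/(q-1)}b(1-\delta)\leq(C_0\varepsilon)^{q/(q-1)}.
\]
Since $\varepsilon$ is arbitrary, this contradicts the assumption on $b$.
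\end{proof}

\subsection{Separation on the boundary and in two dimensions}

\begin{lemma}\label{boundary}
Under the assumptions of Theorem \ref{separation}, there is a uniform $\delta_1\in(0,1)$ such that $\psi\leq1-\delta_1$ on $\Gamma\times[\eta,\infty)$. If $d=2$, then also $\varphi\leq1-\delta_1$ on $\overline\Omega\times[\eta,\infty)$.
\end{lemma}

\begin{proof}
By continuity, it suffices to consider times at which \eqref{bound1} and the equations for $\mu$, $\theta$ hold. We show that $\delta_1$ can be chosen for all time-independent pairs $(\bphi,\bmu)$ that satisfy these equations and \eqref{bound1}.

Otherwise, there is a sequence of such pairs for which the relevant maximum tends to $1$. Along a subsequence, the pairs converge weakly in $\mathcal V^2\times\mathcal H^1_{L,\sigma}$, and the phase variables converge uniformly. By Fatou's lemma, the limit satisfies $|\varphi|<1$ and $|\psi|<1$ almost everywhere. The singular terms then converge almost everywhere, and hence weakly. So the limit satisfies the same equations and bounds, and it attains the value $1$.

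Suppose that the value $1$ is attained at a point of $\Gamma$. Near this point $\psi\geq0$, and
\[
-\Delta_\Gamma\psi+\beta_\Gamma(\psi)=f_\Gamma:=\theta-\dn\varphi-\pi_\Gamma(\psi)\in H^{1/2}(\Gamma).
\]
We use arc length if $d=2$, and isothermal coordinates if $d=3$. This gives an inequality as in Lemma \ref{static}, where $b$ is a positive multiple of $\beta_\Gamma$. By (A2), $\beta_\Gamma$ inherits the growth assumed for $\beta$. There are three cases.
\begin{itemize}
\item If $d=2$, Lemma \ref{static}(i) with $k=1$ gives a contradiction.
\item If $d=3$ and $\sigma=0$, then $f_\Gamma\in L^4(\Gamma)$. Lemma \ref{static}(ii) with $q=4$ gives a contradiction.
\item If $d=3$ and $\sigma>0$, then $\theta\in H^1(\Gamma)$. We have $\Delta\varphi\in L^4(\Omega)$ and $\psi\in H^2(\Gamma)\subset W^{8/5,5/2}(\Gamma)$. Elliptic regularity for the Dirichlet problem gives $\varphi\in W^{2,5/2}(\Omega)$, so that $\dn\varphi\in L^{10}(\Gamma)$. Lemma \ref{static}(ii) with $q=9/2$ gives a contradiction.
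\end{itemize}
Finally, if $d=2$ and the value $1$ is attained in $\Omega$, we apply Lemma \ref{static}(i) with $k=2$, $b=\beta$ and $f=\mu-\pi(\varphi)\in H^1(\Omega)$.
\end{proof}

\subsection{Instantaneous separation in three dimensions}

\begin{proof}[\textbf{Proof of Theorem \ref{separation}}]
We may assume that $\eta\leq1$. By Lemma \ref{boundary}, only the bulk estimate for $d=3$ remains. Let $t_0\geq\eta$, and suppose that $\varphi(x_0,t_0)\geq1-\delta_1/2$. By Lemma \ref{boundary} and \eqref{holder}, there is a uniform $R\in(0,(\eta/4)^{1/4}]$ such that $B_{3R}(x_0)\subset\Omega$ and $\varphi\geq0$ on $Q_R(x_0,t_0)$.

We apply Lemma \ref{contact} with
\[
u=\varphi,\qquad b=\beta,\qquad h=\mu,\qquad f=\mu-\pi(\varphi).
\]
By Theorem \ref{morrey}, we may take $\omega(r)=C_2r^{-\alpha}$ with a uniform $C_2$. Put $\delta(r)=C_0r^2\omega(r)$. Since $\alpha<4/9$,
\[
\delta(r)^{2/7}\,C_0\,\omega(r)=Cr^{(4-9\alpha)/7}\to0\qquad\text{as }r\to0.
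\]
By (G3), there is therefore a uniform $r_*\in(0,R]$ with $\delta(r_*)\leq1$ and $\beta(1-\delta(r_*))>C_0\,\omega(r_*)$. Lemma \ref{contact} forces $1-\varphi(x_0,t_0)>r_*^2\omega(r_*)$. Hence
\[
\varphi\leq1-\min\big\{\delta_1/2,\ r_*^2\omega(r_*)\big\}\qquad\text{on }\overline\Omega\times[\eta,\infty).
\]
The lower bound is obtained in the same way.
\end{proof}

\section{The set of contact times}

Fix $\eta>0$. Let $\mathcal T\subset(\eta,\infty)$ be the set of Lebesgue points of $t\mapsto\bmu(t)\in\mathcal H^1_{L,\sigma}$ at which the equations for $\mu$ and $\theta$, \eqref{weak} and \eqref{bound1} hold, and $\partial_t\bphi\in\mathcal V^1$. This set has full measure.

\begin{lemma}\label{half}
There is a Radon measure $\fm$ on $(\eta,\infty)$ such that, for all $t_1\in\mathcal T$ and $t_2>t_1$,
\[
\frac1{t_2-t_1}\int_{t_1}^{t_2}|\bmu(t)-\bmu(t_1)|_a^2\dd t\leq C\,\fm([t_1,t_2]).
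\]
\end{lemma}

\begin{proof}
For $h>0$, let $\bmu_h(t)=\frac1h\int_t^{t+h}\bmu\dd t'$ and $\bm d(t)=\frac1h(\bphi(t+h)-\bphi(t))$. By \eqref{weak}, we have $(\bm d,\bm v)_{\mathcal L^2}=-a(\bmu_h,\bm v)$ for all $\bm v\in\mathcal H^1_{L,\sigma}$. Taking $\bm v=\bm d$ gives
\begin{equation}\label{interp}
\|\bm d\|_{\mathcal L^2}^2\leq C[\bm d].
\end{equation}
Next we take $\bm v=\partial_t\bmu_h$ and use the monotonicity of $\beta$ and $\beta_\Gamma$:
\[
\frac12\frac{\mathrm d}{\mathrm dt}|\bmu_h|_a^2=-\frac1h\big(\bm d,\bmu(t+h)-\bmu(t)\big)_{\mathcal L^2}\leq-[\bm d]^2+C\|\bm d\|_{\mathcal L^2}^2\leq C.
\]
Letting $h\to0$, we see that $N(t)=C_3t-|\bmu(t)|_a^2$ is nondecreasing on $\mathcal T$ for a suitable $C_3>0$. Extend $N$ to a nondecreasing function, and set $\fm=\mathrm dN+\mathrm dt$.

Let $\bm z=\bphi(t_2)-\bphi(t_1)$. By \eqref{interp}, $\|\bm z\|_{\mathcal L^2}^2\le C(t_2-t_1)[\bm z]$. The convexity of $\widehat\beta$ and $\widehat\beta_\Gamma$ therefore gives
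\[
E(\bphi(t_2))-E(\bphi(t_1))-(\bmu(t_1),\bm z)_{\mathcal L^2}\geq\frac12[\bm z]^2-C\|\bm z\|_{\mathcal L^2}^2\geq-C(t_2-t_1)^2.
\]
By \eqref{weak} and \eqref{energy}, the left side equals
\[
\frac12\int_{t_1}^{t_2}\Big(|\bmu(t_1)|_a^2-|\bmu(t)|_a^2-|\bmu(t)-\bmu(t_1)|_a^2\Big)\dd t.
\]
For almost every $t\in(t_1,t_2)$ we have $|\bmu(t_1)|_a^2-|\bmu(t)|_a^2\leq N(t)-N(t_1)\leq\fm([t_1,t_2])$. The lemma follows.
\end{proof}

\begin{lemma}\label{maxpr}
Let $t\in\mathcal T$, $r\in(0,1)$, and $c_\pi=\max_{[-1,1]}(|\pi|+|\pi_\Gamma|)$. If all four numbers $|\beta(\pm r)|$, $|\beta_\Gamma(\pm r)|$ are at least $\|\bmu(t)\|_{\mathcal L^\infty}+c_\pi$, then $|\varphi(t)|\leq r$ on $\overline\Omega$.
\end{lemma}

\begin{proof}
Test the equations for $\mu$ and $\theta$ with $\bm v=((\varphi-r)^+,(\psi-r)^+)$, and add. The normal derivatives cancel, and we obtain
\[
[\bm v]^2+\int_\Omega\big(\beta(\varphi)-\beta(r)\big)v\dd x+\int_\Gamma\big(\beta_\Gamma(\psi)-\beta_\Gamma(r)\big)v_\Gamma\dd S\leq0.
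\]
By (A1), $\bm v=0$. The lower bound is symmetric.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{times}}]
The set $\mathcal S\cap[\eta,\infty)$ is closed by \eqref{holder}, and bounded by the last assertion of Proposition \ref{known}. It remains to estimate the size of $\mathcal S\cap(\eta,\infty)$. Let $\vartheta=\vartheta_*$ if $d=3$, and let $\vartheta\in(0,1)$ be arbitrary if $d=2$.

Let $\fd$ be the measure $\|\partial_t\bphi\|_{\mathcal V^1}^2\dd t$. Given $t_0>\eta$, put, for large $j$,
\[
h_j=2^{-j},\qquad\fm_j=\fm([t_0-h_j,t_0]),\qquad\fd_j=\fd([t_0-h_j,t_0]).
\]
By Lemma \ref{half} and Chebyshev's inequality, we can choose inductively $t_j\in\mathcal T\cap(t_0-h_j,t_0-h_{j+1})$ such that
\[
\|\partial_t\bphi(t_j)\|_{\mathcal V^1}^2\leq C\fd_j/h_j,\qquad|\bmu(t_{j+1})-\bmu(t_j)|_a^2\leq C\fm_j.
\]
We apply Lemma \ref{agmon} to the difference of the equations \eqref{weak} at $t_{j+1}$ and $t_j$. This gives
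\[
\big\|\mathbf P\big(\bmu(t_{j+1})-\bmu(t_j)\big)\big\|_{\mathcal L^\infty}\leq C\varepsilon_j,\qquad
\varepsilon_j^2:=\big(h_j^{-\vartheta}\fm_j\big)^{1-\vartheta}\big(h_j^{-\vartheta}\fd_j\big)^{\vartheta}.
\]
The means $\overline m(\bmu(t_j))$ are bounded by \eqref{bound1}, and the first term of the sequence belongs to $\mathcal L^\infty$ by Lemma \ref{agmon}. Hence
\begin{equation}\label{sum}
\|\bmu(t_j)\|_{\mathcal L^\infty}\leq C(t_0)+C\sum_{i<j}\varepsilon_i.
\end{equation}

Let $\vartheta'\in(\vartheta,1)$. By Lemma \ref{density}, we have $\fm_j+\fd_j=O(h_j^{\vartheta'})$ for $\mathscr H^{\vartheta'}$-almost every $t_0$. For such $t_0$ the series $\sum\varepsilon_j$ converges. By \eqref{sum} and Lemma \ref{maxpr}, there is $r<1$ with $|\varphi(t_j)|\leq r$ for all $j$. Then $t_0\notin\mathcal S$, by \eqref{holder}. Thus $\mathscr H^{\vartheta'}(\mathcal S\cap(\eta,\infty))=0$, which proves the bound on the dimension.

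Finally, let $d=3$ and assume the logarithmic lower bound on $|\beta|$. By (A2), it also holds for $|\beta_\Gamma|$. By Lemma \ref{density}, we have $\fm_j=O(h_j^\vartheta)$ and $\fd_j=o(h_j^\vartheta)$ for $\mathscr H^\vartheta$-almost every $t_0$. For such $t_0$ we get $\varepsilon_j\to0$, and \eqref{sum} gives $\|\bmu(t_j)\|_{\mathcal L^\infty}=o(j)$. Lemma \ref{maxpr} then applies with $r=1-2^{-j/8}$ for all large $j$. By \eqref{holder},
\[
\max_{\overline\Omega}|\varphi(t_0)|\leq1-2^{-j/8}+C2^{-j/4}<1
\]
for large $j$. Hence $t_0\notin\mathcal S$, and the proof is complete.
\end{proof}

\appendix
\section{Useful tools}

\begin{lemma}\label{logmean}
If $k\in\{1,2\}$, $B_R\subset\R^k$ and $f\in H^{k/2}(B_R)$, then $|B_r|^{-1}\int_{B_r}|f|\dd x=o(|\ln r|^{1/2})$ as $r\to0$.
\end{lemma}

\begin{proof}
The critical Sobolev inequality states that $\|f\|_{L^q}\leq C\sqrt q\,\|f\|_{H^{k/2}}$ for $q\geq2$. With $q=|\ln r|$, it bounds the mean by $C|\ln r|^{1/2}\|f\|_{H^{k/2}}$. It remains to use the density of bounded functions in $H^{k/2}(B_R)$.
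\end{proof}

\begin{lemma}\label{agmon}
Let $\vartheta=\vartheta_*$ if $d=3$, and let $\vartheta\in(0,1)$ if $d=2$. Suppose that $\bm u\in\mathcal H^1_{L,\sigma}$ and $\bm f\in\mathcal V^1$ satisfy $a(\bm u,\bm v)=(\bm f,\bm v)_{\mathcal L^2}$ for all $\bm v\in\mathcal H^1_{L,\sigma}$. Then
\[
\|\mathbf P\bm u\|_{\mathcal L^\infty}\leq C|\bm u|_a^{1-\vartheta}\|\bm f\|_{\mathcal V^1}^\vartheta.
\]
\end{lemma}

\begin{proof}
We may assume that $\overline m(\bm u)=0$. We use two facts recalled in \cite[Section 2.1 and Appendix]{LW}: the Poincar\'e inequality $\|\bm u\|_{\mathcal H^1_{L,\sigma}}\leq C|\bm u|_a$, and, for $\sigma>0$, the estimate $\|\bm u\|_{\mathcal H^2}\leq C\|\bm f\|_{\mathcal L^2}$. We have $-\Delta u=f\in H^1(\Omega)$.

If $L>0$, then $\dn u=(u_\Gamma-u)/L\in H^{3/2}(\Gamma)$. If $L=0<\sigma$, then $\sigma\Delta_\Gamma u_\Gamma=\dn u-f_\Gamma\in H^{1/2}(\Gamma)$, so $u|_\Gamma\in H^{5/2}(\Gamma)$. In both cases $\|u\|_{H^3(\Omega)}\leq C\|\bm f\|_{\mathcal V^1}$. If $L=\sigma=0$, then $\dn u=f_\Gamma\in H^1(\Gamma)$, so $\|u\|_{H^{5/2}(\Omega)}\leq C\|\bm f\|_{\mathcal V^1}$.

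For $d=3$ we conclude by Agmon's inequalities
\[
\|u\|_{L^\infty}\le C\|u\|_{H^1}^{3/4}\|u\|_{H^3}^{1/4},\qquad\|u\|_{L^\infty}\le C\|u\|_{H^1}^{2/3}\|u\|_{H^{5/2}}^{1/3}.
\]
For $d=2$, and on $\Gamma$ when $\sigma>0$, we use $H^{1+\vartheta}\subset L^\infty$ and interpolate between $H^1$ and $H^2$. When $\sigma=0$, $u_\Gamma$ is the trace of $u$.
\end{proof}

The last lemma is standard; see \cite[Theorem 2.56]{AFP} and \cite[Section 2.4.3]{EG}.

\begin{lemma}\label{density}
Let $\nu$ be a Radon measure on an open interval, and let $0<\vartheta<1$. Then $\nu([t-h,t+h])=O(h^\vartheta)$ as $h\to0$, for $\mathscr H^\vartheta$-almost every $t$. If $\nu$ is absolutely continuous, the same holds with $o(h^\vartheta)$.
\end{lemma}

\end{document}
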